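\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact tails for one component equations with colored multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear equation with white additive noise and colored Gaussian multiplicative noise has a steady state whose tail exponent is fixed by the noise power at zero frequency. Here the tail of the density is found, up to a factor tending to one, for every stationary Gaussian noise for which this power is finite and nonzero. No Markov property, smoothness, or rate of decay of correlations is needed. When correlations tend to zero, however slowly, the tail is an explicit constant times the Green function of the equation without additive noise. This gives a necessary and sufficient condition for the tail to be a pure power law. The condition can fail even for integrable correlations. Logarithmic and stronger corrections then appear, and the moment of critical order can be finite.
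\end{abstract}
\maketitle

\section{INTRODUCTION}

The subject of this paper is the probability of very large values of a variable whose damping rate fluctuates and which is also driven by thermal noise. Equations of this kind model polymers and passive tracers in random flows, and intermittent modes in turbulence~\cite{deutsch,majda}. The fluctuations of the damping often have a long memory, so one would like results that do not rest on a Markov approximation.

Deutsch~\cite{deutsch} studied the one component equation with colored Gaussian damping. He took the probability distribution function (PDF) to have a tail $x^{-1-q}$, and located $q$ from the order at which the moments diverge. He found $q=2/\sigma_0$, where $\sigma_0$ is the area under the correlation function. That argument does not give the amplitude of the tail, and it does not show that the tail has the assumed form.

Exact power laws are known for independent coefficients from the work of Kesten and Goldie~\cite{kesten,goldie}. They have been extended to coefficients driven by a Markov chain~\cite{roitershtein,collamore,alsmeyer}. For general dependent coefficients there are large deviation results~\cite{nyrhinen}, which give the logarithm of the tail to leading order. Majda and Tong~\cite{majda} obtained rigorous moment thresholds when the damping is a function of a diffusion. The role of zero frequency also appears in on-off intermittency~\cite{aumaitre}.

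On the Gaussian side, there are upper and lower bounds for exponential integrals of general processes~\cite{lopez}, and exact tails for smooth fields on bounded domains~\cite{liu}. The closest results concern a different quantity, the all-time maximum of the integrated noise with a drift. D\c{e}bicki~\cite{debicki} found its exact tail under integrability conditions on the correlations. Dieker~\cite{dieker} did so under regular variation and smoothness conditions on the variance.

Here the asymptotic form of the steady state PDF is obtained for the whole class of Gaussian noises whose Lyapunov exponents pass through zero at a finite positive order. As far as we know, this has not been done before. The exponent of ref.~\cite{deutsch} is confirmed, but the tail is not always a pure power. For example, a correlation function proportional to $(1+|t|)^{-2}$ gives $x^{-1-q}(\ln x)^{-q}$.

The equation and the main formulas are given in section~\ref{sec:model}. Section~\ref{sec:absence} treats the problem without additive noise, and section~\ref{sec:heuristic} gives a heuristic picture of the answer. The general formula is proved in section~\ref{sec:general}. The proof follows the double sum method of Pickands and Piterbarg~\cite{pickands,piterbarg}, which has been applied to functionals other than the maximum~\cite{dhl}. What allows us to drop the usual regularity conditions is that only a bound on second differences of the variance is needed, and this bound holds for every stationary noise. Section~\ref{sec:decay} treats decaying correlations, and finds the amplitude, the condition for a pure power law, and the corrections when that condition fails.

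\section{One component equation with colored noise}
\label{sec:model}

\subsection{The steady state}

In scaled units the equation is
\begin{equation}
\frac{dx}{dt}=-x+\gamma(t)x+\eta(t),\qquad
\av{\eta(t)\eta(t')}=D\,\delta(t-t').
\label{eq:model}
\end{equation}
The noises $\gamma$ and $\eta$ are independent, stationary and Gaussian, with zero mean. Define
\begin{equation}
W_t=\int_0^t\gamma(s)\,ds,\qquad X_t=W_t-t,\qquad V(t)=\av{W_t^2}.
\end{equation}
We allow $W$ to be any continuous, centered Gaussian process on the line with stationary increments and $W_0=0$. Thus $\gamma$ may have a white component, taken in the Stratonovich sense. If $\gamma$ has a correlation function $\sigma(t)$, then $V''=2\sigma$.

The one standing assumption is
\begin{equation}
V(t)/t\to\sigma_0\quad(t\to\infty),\qquad 0<\sigma_0<\infty .
\label{eq:H}
\end{equation}
For integrable $\sigma$, the limit is $\int_{-\infty}^\infty\sigma\,dt$. The Lyapunov exponents are $L(k)=\lim t^{-1}\ln\av{e^{kX_t}}=\sigma_0k^2/2-k$. So eqn.~(\ref{eq:H}) says precisely that they exist and have a finite positive zero. We write
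\begin{equation}
q=2/\sigma_0,\qquad p=q/2,\qquad R(t)=V(t)-\sigma_0t\quad(t\ge0).
\end{equation}

For fixed $\gamma$, the steady state solution of eqn.~(\ref{eq:model}) is Gaussian. Since $-W_{-t}$ has the same law as $W_t$, the steady state has the law of
\begin{equation}
x=\sqrt{DY}\,\chi,\qquad Y=\int_0^\infty e^{2X_t}dt ,
\label{eq:Y}
\end{equation}
where $\chi$ is a standard normal variable independent of $Y$. Its PDF, $P(x)$, is even, and we take $x>0$.

\subsection{Form of the tail}

Put $u=\ln(x/\sqrt D)$. The density of $X_t$ at the level $u$, and its integral over time, are
\begin{equation}
w(t)=w_u(t)=\frac{e^{-(u+t)^2/2V(t)}}{\sqrt{2\pi V(t)}},\qquad
G(u)=\int_0^\infty w_u(t)\,dt ,
\label{eq:G}
\end{equation}
with $w=0$ for $t\le0$. For real $t$ and a function $f\ge0$, define
\begin{equation}
Z_t=e^{2W_t-qV(t)},\qquad
N[f]=\av{\Big(\int f(t)^{1/p}Z_t\,dt\Big)^{p}} .
\label{eq:N}
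\end{equation}
The symbol $\simeq$ will mean that the ratio of the two sides tends to one. The letters $c$ and $C$ stand for positive constants that depend only on $V$, unless stated otherwise.

The main result is that, \emph{for every noise satisfying eqn.~(\ref{eq:H})}, as $x\to\infty$,
\begin{equation}
P(x)\simeq\frac{B}{x}\,N[w_u],\qquad cG(u)\le N[w_u]\le CG(u),
\label{eq:main}
\end{equation}
where $B=\frac12\av{|\chi|^q}=2^{p-1}\Gamma(p+\frac12)/\sqrt\pi$.

This simplifies when the noise decorrelates. The second difference of $V$ is a covariance of increments,
\begin{equation}
\Delta_t(s)\equiv V(t+s)+V(t-s)-2V(t)=2\av{W_s(W_{t+s}-W_t)} .
\label{eq:Delta}
\end{equation}
Suppose that
\begin{equation}
\Delta_t(s)\to0\quad\text{as }t\to\infty,\text{ for each }s .
\label{eq:M}
\end{equation}
This holds if $\sigma(t)\to0$ at any rate. By the Riemann--Lebesgue lemma it also holds for any noise with a spectral density. Then
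\begin{equation}
P(x)\simeq\frac{AB}{x}\,G(u),\qquad
A=\av{\Big(\int_{-\infty}^\infty e^{2W_s-qV(s)}ds\Big)^{p-1}} ,
\label{eq:green}
\end{equation}
and $0<A<\infty$. All of the dependence on $x$ is now in one elementary integral.

\section{Distribution in the absence of additive noise}
\label{sec:absence}

With $\eta=0$ and $x(0)=1$, the logarithm of the solution is $X_t$, and $G$ is its Green function. Here we collect the properties of $w$ that are needed later. We call $[k,k+1]$ cell $k$, and write $\bar f_k$ for the supremum of a function $f$ on that cell.

Three standard facts about centered Gaussian fields will be used~\cite{adler}.
\begin{itemize}
\item The Borell--TIS inequality. A continuous field on a compact set has a finite mean maximum $\mu$, and $\Pr(\max>\mu+r)\le e^{-r^2/2v}$ for $r>0$, where $v$ is the largest variance.
\item The Sudakov--Fernique inequality. Increasing the variances of all increments cannot decrease $\mu$.
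\item The Cameron--Martin formula. Weighting by $e^{H-\av{H^2}/2}$, where $H$ is jointly Gaussian with the field, shifts each variable by its covariance with $H$ and leaves covariances unchanged.
\end{itemize}

\subsection{Regularity of the variance}

By eqn.~(\ref{eq:Delta}) and the Schwarz inequality, $|\Delta_t(s)|\le2V(s)$. For $h\ge1$, the quotient $[V(t+h)-V(t)]/h$ therefore changes by at most $V(h)/h\le C$ when $h$ is doubled. The quotient is bounded when $t\le h\le2t$. Doubling until this range is reached, as one does for functions of the Zygmund class, gives
\begin{equation}
|V(t+h)-V(t)|\le Ch\,[1+\ln(t/h)],\qquad 1\le h\le t .
\label{eq:zyg}
\end{equation}
Subtracting two such increments shows that $V(t+s)-V(t)=O(\ln t)$, uniformly for bounded $s$ of either sign.

\subsection{Times that contribute}

Integrating over $u\le t\le u+1$ gives $G(u)\ge e^{-qu-o(u)}$. On the other hand, for fixed $\epsilon>0$ and large $u$,
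\begin{equation}
\frac{(u+t)^2}{2V(t)}\ge qu+c_\epsilon(u+t)\qquad\text{if }|t-u|\ge\epsilon u .
\label{eq:far}
\end{equation}
To see this, note that for any $\theta\in(0,1)$ and large $u$, we have $V(t)\le(1+\theta)\sigma_0(t+\theta u)$ for all $t\ge0$. The left side of eqn.~(\ref{eq:far}) then exceeds $qu$ by at least
\[
\frac{(t-u)^2-8\theta(u+t)^2}{2(1+\theta)\sigma_0(t+\theta u)} ,
\]
and we choose $\theta$ small compared with $\epsilon^2$.

Let $J$ be the union of the cells that meet $[(1-\epsilon)u,(1+\epsilon)u]$, and let $Y_{\rm out}$ be the part of $Y$ from the other cells. By eqn.~(\ref{eq:far}), the sum of $\bar w_k$ over those other cells is at most $e^{-(q+c_\epsilon)u}$, with a smaller $c_\epsilon$.

The same bound holds for $\Pr(Y_{\rm out}>e^{2u}/u)$. On that event some outside cell $k$ contributes more than $e^{2u}/[2u(k+1)^2]$. The maximum of $W$ on that cell then exceeds $u+k-O(\ln(u+k))$. The mean maximum of $W$ is the same on every cell, so the Borell--TIS inequality and eqn.~(\ref{eq:far}) give the bound after summing over $k$. This also shows that $Y$ is finite with probability one.

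These estimates hold for every fixed $\epsilon$. We may therefore let $\epsilon$ tend to zero slowly with $u$ and still have
\begin{equation}
\sum_{k\ {\rm outside}\ J}\bar w_k=o(G),\qquad
\Pr(Y_{\rm out}>e^{2u}/u)=o(G).
\label{eq:loc}
\end{equation}
From now on $J$ is chosen in this way.

\subsection{Variation over short times}

Let $u/2\le t\le2u$ and $\kappa=(u+t)/V(t)$. Then $\kappa$ is bounded above and away from zero, and $\kappa\to q$ uniformly on $J$. Write $\delta V=V(t+s)-V(t)$. Completing the square gives
\[
\ln\frac{w(t+s)}{w(t)}=\frac{\kappa^2}{2}\delta V-\kappa s
-\frac{(\kappa\,\delta V-s)^2}{2V(t+s)}-\frac12\ln\frac{V(t+s)}{V(t)} .
\]
For bounded $s$ the last two terms are $O(\ln^2u/u)$. Hence, uniformly,
\begin{align}
\ln[w(t+s)/w(t)]&=\tfrac12\kappa^2\delta V-\kappa s+o(1),
\label{eq:ratio}\\
w(t+s)\,w(t-s)&=w(t)^2\exp[\tfrac12\kappa^2\Delta_t(s)+o(1)] .
\label{eq:product}
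\end{align}
Since $|\Delta_t(s)|\le2V(s)$, it follows that
\begin{equation}
\max\{w(t+s),w(t-s)\}\ge c\,w(t),\qquad |s|\le1 .
\label{eq:side}
\end{equation}
Integrating over $s$ and using eqn.~(\ref{eq:loc}),
\begin{equation}
w(t)\le C\int_{t-1}^{t+1}w,\qquad \sum_k\bar w_k\le CG .
\label{eq:sum}
\end{equation}

\section{Heuristic explanation of the tail}
\label{sec:heuristic}

The following picture explains eqn.~(\ref{eq:green}). It is not used in the proof.

A large value of $Y$ comes from a single burst, in which $X$ climbs to about $u$ at a time close to $u$ and then falls. The density for $X_t=u+z$ is about $w(t)e^{-qz}$. If the noise has forgotten its distant past, the conditioned profile $e^{2(X_{t+s}-X_t)}$ has the law of $Z_s$. So $Y\approx e^{2(u+z)}S$, where
\begin{equation}
S=\int_{-\infty}^\infty Z_s\,ds .
\end{equation}
Integrating over the values of $z$ for which $Y>e^{2u}$ gives $w(t)S^p/q$. To count each burst once, we weight the time $t$ by its share $1/S$ of the burst. The result is $\Pr(Y>e^{2u})\approx AG(u)/q$.

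Near $t=u$, the density $w(t)$ is roughly proportional to $e^{-qu}e^{q^2R(t)/2}$. The remainder $R$ is too small to change the exponent $q$. It need not be bounded, however, so it can spoil the power law.

\section{General Gaussian noise}
\label{sec:general}

\subsection{White noise correlations}

It is useful to check the formulas first in the solvable case $V(t)=\sigma_0|t|$. Here $G(u)=e^{-qu}$, and the exact PDF is proportional to $(x^2+D/\sigma_0)^{-(1+q)/2}$~\cite{deutsch}.

For $q=2$ we have $A=1$ and $B=1/2$, so eqn.~(\ref{eq:green}) gives $Dx^{-3}/2$. For $q=4$ we have $A=\int e^{-|s|}ds=2$ and $B=3/2$, which gives $3D^2x^{-5}$. Both agree with the normalized exact solution.

\subsection{The shape of a burst}

We now assume only eqn.~(\ref{eq:H}). The variable $Z_t^p$ has mean one. Used as a weight, it shifts $W_{t+s}-W_t$ by $p[V(t+s)-V(t)-V(s)]$, so that $Z_{t+s}/Z_t$ acquires the law of $Z_s$. Therefore
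\begin{equation}
\av{F(Z_{t+\cdot})}=\av{F(Z)}
\label{eq:shift}
\end{equation}
for every nonnegative functional $F$ that is homogeneous of degree $p$. This is the known shift property of Brown--Resnick processes~\cite{kabluchko}, used for Pickands constants in ref.~\cite{yakir}. In particular, $N[f]$ is unchanged when $f$ is translated.

By the Borell--TIS inequality, the maximum and minimum of $Z$ on a bounded interval have moments of all real orders. For the distant cells, take $0<m<m'<p$ and apply H\"older's inequality to separate $W_j$ from the increments within cell $j$. This gives
\begin{equation}
\av{\bar Z_j^{\,m}}\le C_m\,e^{-2m(p-m')\sigma_0|j|+o(j)}\le C_m e^{-c_m|j|} .
\label{eq:Zdecay}
\end{equation}
Summing over cells, by Minkowski's inequality for $m\ge1$ and by subadditivity for $m<1$, shows that $\av{S^m}<\infty$. Negative moments are finite because $S\ge\min_{[0,1]}Z$. Hence $0<A=\av{S^{p-1}}<\infty$.

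For $p\ge1$, Jensen's inequality gives $(\int f^{1/p}Z)^p\le S^{p-1}\int fZ$. For $p\le1$ the inequality is reversed. Also $\av{Z_tS^{p-1}}=A$ by eqn.~(\ref{eq:shift}). Thus
\begin{equation}
N[f]\le A\int f\quad(p\ge1),\qquad N[f]\ge A\int f\quad(p\le1).
\label{eq:jensen}
\end{equation}
For $p\le1$, subadditivity gives $N[f]\le\av{\bar Z_0^{\,p}}\sum_k\bar f_k$. So $N[f]\le C\sum_k\bar f_k$ for every $p$. The quantity $N^{1/\max(p,1)}$ is subadditive over functions with disjoint supports. Eqns.~(\ref{eq:loc}) and (\ref{eq:sum}) therefore give
\begin{equation}
N[w]\le CG,\qquad N[w\one_{J^c}]=o(G),\qquad N[w]=N[w\one_J]+o(G).
\label{eq:Nloc}
\end{equation}

Now take one factor of the integral out of the power in eqn.~(\ref{eq:N}) and apply eqn.~(\ref{eq:shift}). This yields
\begin{equation}
N[w]=\int_0^\infty w(t)\av{S_t^{p-1}}dt,\qquad
S_t=\int\Big[\frac{w(t+s)}{w(t)}\Big]^{1/p}Z_s\,ds .
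\label{eq:rep}
\end{equation}
For $t\in J$, eqn.~(\ref{eq:side}) gives $S_t\ge c\min_{[-1,1]}Z$. Hence $N[w]\ge cG$ when $p\ge1$. For $p\le1$ this is contained in eqn.~(\ref{eq:jensen}). The two inequalities in eqn.~(\ref{eq:main}) are now proved.

\subsection{A single block}

Fix an integer $T$ and a real number $r$. In this subsection constants may depend on both. Let $b\subset J$ be a block of at most $T$ consecutive cells, and put $Y_b=\int_be^{2X}$. We show that, uniformly in $b$,
\begin{equation}
\Pr(Y_b>e^{2(u+r)})=q^{-1}e^{-qr}N[w\one_b]+o(\max_bw).
\label{eq:block}
\end{equation}

Let $t$ be a point at which $w$ is largest on $b$. The process $U_s=W_{t+s}-W_t$ is a copy of $W$. Write it as
\[
U_s=\hat W_s+\beta(s)W_t,\qquad
\beta(s)=\frac{V(t+s)-V(t)-V(s)}{2V(t)} ,
\]
where $\hat W$ is independent of $W_t$. The maximum $\bar\beta$ of $|\beta(s)|$ on $|s|\le T$ is $O(\ln u/u)$. So $|U_s-\hat W_s|\le\bar\beta|W_t|$, and the variance of $\bar\beta W_t$ tends to zero.

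Put $z=X_t-u$. Then
\[
X_{t+s}-u=z+\beta(s)z+\hat W_s+\beta(s)(u+t)-s .
\]
It follows that $|\frac12\ln Y_b-u-z-M|\le\bar\beta|z|$, where $M$ is independent of $z$ and is given by
\begin{align}
e^{2M}&=\int_{b-t}e^{2\hat W_s+2\beta(s)(u+t)-2s}\,ds\nonumber\\
&=\int_{b-t}\Big[\frac{w(t+s)}{w(t)}\Big]^{2/\kappa}e^{2\hat W_s-\kappa V(s)+o(1)}\,ds .
\end{align}
The second line uses eqn.~(\ref{eq:ratio}).

The ratio in brackets is at most one because of the choice of $t$. Thus all positive moments of $e^M$ are bounded. Also $y^{2/\kappa}\to y^{1/p}$ uniformly on $[0,1]$. So we may replace $\kappa$ by $q$ and $\hat W$ by $U$, with an error whose moments all tend to zero. This gives
\begin{equation}
\av{e^{qM}}=N[w\one_b]/w(t)+o(1).
\label{eq:eM}
\end{equation}

Let $d=r-M$. Once $\bar\beta\le1/2$, the event in eqn.~(\ref{eq:block}) contains $\{z>d+2\bar\beta|d|\}$ and is contained in $\{z>d-2\bar\beta|d|\}$. Given $M$, the probabilities of these two events are
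\[
w(t)\int_{d\pm2\bar\beta|d|}^\infty e^{-\kappa z-z^2/2V(t)}\,dz .
\]
For each fixed $n>0$, the integral tends to $e^{-qd}/q$ uniformly on $d\ge-n$. For $d<-n$, both the integral and $e^{-qd}/q$ are at most $Ce^{-2qd}\le Ce^{-qn}e^{-3qd}$, whose average is $O(e^{-qn})$. Average over $M$, let $u\to\infty$ and then $n\to\infty$, and use eqn.~(\ref{eq:eM}). This proves eqn.~(\ref{eq:block}).

\subsection{Two separated cells}

Next we show that high values at well separated times are unlikely. If cells $k$ and $k+j$ lie in $J$, with $j\ge1$, and $u-2\ln u\le v\le u$, then
\begin{equation}
\Pr(\bar X_k>v,\ \bar X_{k+j}>v)\le Ce^{C(u-v)-cj}\,(\bar w_k+\bar w_{k+j}).
\label{eq:pair}
\end{equation}

Let $\xi_s=W_s/\sqrt{V(s)}$, and let $a$ be the minimum of $(v+s)/\sqrt{V(s)}$ over the two cells. Then $a^2$ is of order $u$, and the event forces $\xi$ above $a$ in both cells. Take $s$ in the first cell and $s'$ in the second. With $h=s'-s$ and $\rho=\av{\xi_s\xi_{s'}}$,
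\[
2\sqrt{V(s)V(s')}\,(1-\rho)=V(h)-\big(\sqrt{V(s')}-\sqrt{V(s)}\big)^2 .
\]
Since $h=o(u)$, we have $\rho\to1$ uniformly. For $h\ge1$, eqn.~(\ref{eq:zyg}) bounds the last term by $Ch^2[1+\ln(u/h)]^2/u$, which is $o(h)$. So there is a fixed $j_0$ such that $1-\rho\ge cj/u$ for $j>j_0$. The unit variance field
\[
\zeta(s,s')=(\xi_s+\xi_{s'})/\sqrt{2+2\rho}
\]
must therefore exceed $a'$ somewhere, where $a'^2=a^2+c\max(j-j_0,0)$.

We bound this probability by the usual conditioning argument~\cite{piterbarg}. For vectors in a Hilbert space,
\[
\Big\|\frac{y}{\|y\|}-\frac{y'}{\|y'\|}\Big\|\le\frac{2\|y-y'\|}{\|y\|} .
\]
Applying this to $\xi$ and then to $\zeta$ shows that the variance of $\zeta(s_1,s_1')-\zeta(s_2,s_2')$ is at most $C[V(s_1-s_2)+V(s_1'-s_2')]/u$.

Let $\zeta_0$ be the value at one chosen point, and write $\zeta=\alpha\zeta_0+\hat\zeta$ with $\hat\zeta$ independent of $\zeta_0$. For large $u$ we have $0\le\alpha\le1$. The increments of $\hat\zeta$ obey the same variance bound, and $\hat\zeta$ vanishes at the chosen point. Put $m=\max\hat\zeta\ge0$, and compare $\hat\zeta$ with a sum of two independent copies of $W$. The Sudakov--Fernique and Borell--TIS inequalities show that $a'm$ has a Gaussian tail, uniformly in all parameters. Since $\max\zeta\le\max(\zeta_0,0)+m$,
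\[
\Pr(\max\zeta>a')\le\Pr(m>a'/2)+\frac{2}{a'}e^{-a'^2/2}\av{e^{a'm}}
\le\frac{C}{a'}e^{-a'^2/2}.
\]
The last expression is at most $Ce^{-cj}w_v(s)$, where $s$ is the point at which the minimum $a$ is attained. Finally $w_v(s)\le e^{C(u-v)}w_u(s)$. This proves eqn.~(\ref{eq:pair}).

\subsection{Summing over blocks}

Divide the integers into consecutive blocks of length $T$. Let $y_k\ge0$ be a finite sequence, with block sums $y_b$ and total $y_{\rm tot}$. Fix $y>0$ and $0<\delta<1$. Let $n$ be the number of pairs $k<l$, lying in different blocks, for which
\[
\min(y_k,y_l)>\frac{\delta y}{4(l-k)^2} .
\]
Then
\begin{equation}
\sum_b\one\{y_b>y\}-n\ \le\ \one\{y_{\rm tot}>y\}\ \le\ \sum_b\one\{y_b>(1-\delta)y\}+n .
\label{eq:count}
\end{equation}

For the upper bound, suppose $y_{\rm tot}>y$ and no block exceeds $(1-\delta)y$. Let $y_k$ be the largest term. The terms outside its block sum to more than $\delta y$. Since $\sum_{j\ne0}1/(4j^2)<1$, one of them exceeds $\delta y/[4(l-k)^2]$, so $n\ge1$.

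For the lower bound, take two blocks whose sums exceed $y$. For some $i$, the $i$th term from the right end of the earlier block exceeds $y/(2i^2)$. For some $i'$, the $i'$th term from the left end of the later block exceeds $y/(2i'^2)$. These terms are at least $\max(i,i')$ apart, so they form a counted pair. Hence $n$ is at least the number of such blocks minus one, and the bound follows.

We average eqn.~(\ref{eq:count}) over the $T$ possible positions of the grid of blocks. A pair at distance $j$ is split by a fraction at most $j/T$ of these. Blocks are intersected with $J$, and $N_T$ denotes the grid average of $\sum_bN[w\one_b]$. The inequality is used twice.

First take $y_k=\int_k^{k+1}e^{2X}$ for the cells of $J$, with $y$ a fixed multiple of $e^{2u}$. In a counted pair at distance $j$, $X$ exceeds $u-\ln j-C_\delta$ in both cells. Here $C_\delta$ may depend on $\delta$ and on that multiple, but not on $T$. By eqns.~(\ref{eq:pair}) and (\ref{eq:sum}), the average of $n$ is at most
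\[
C_\delta\,G\sum_{j\ge1}\frac jT\,j^Ce^{-cj}\le C_\delta G/T .
\]
By eqn.~(\ref{eq:sum}), the errors in eqn.~(\ref{eq:block}) add up to $o(G)$. Write $\Pi(u)=\Pr(Y>e^{2u})$. For a lower bound take $y=e^{2(u+r)}$. For an upper bound take $y=(1-\delta)e^{2(u+r)}$ and discard $Y_{\rm out}$ by eqn.~(\ref{eq:loc}). We obtain
\begin{equation}
N_T-\frac{C_\delta G}{T}-o(G)\ \le\ qe^{qr}\,\Pi(u+r)\ \le\ \frac{N_T}{(1-\delta)^{q}}+\frac{C_\delta G}{T}+o(G).
\label{eq:first}
\end{equation}

Second take $y_k=\int_k^{k+1}w^{1/p}Z$ for the cells of $J$, and integrate eqn.~(\ref{eq:count}) against $p\,y^{p-1}dy$. The indicators become $p$th powers. A split pair at distance $j$ contributes $(4j^2/\delta)^p\min(y_k,y_{k+j})^p$. By eqn.~(\ref{eq:shift}), the Schwarz inequality and eqn.~(\ref{eq:Zdecay}),
\[
\av{\min(y_k,y_{k+j})^p}\le(\bar w_k+\bar w_{k+j})\av{\bar Z_0^{3p/4}\bar Z_j^{p/4}}
\le Ce^{-cj}(\bar w_k+\bar w_{k+j}).
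\]
Summing as before,
\begin{equation}
N_T-\frac{C_\delta G}{T}\ \le\ N[w\one_J]\ \le\ \frac{N_T}{(1-\delta)^{p}}+\frac{C_\delta G}{T}.
\label{eq:second}
\end{equation}

Combine eqns.~(\ref{eq:first}), (\ref{eq:second}) and (\ref{eq:Nloc}), and recall that $N[w]$ is comparable to $G$. Let $u\to\infty$, then $T\to\infty$, and then $\delta\to0$. For each fixed $r$,
\begin{equation}
\Pi(u+r)\simeq q^{-1}e^{-qr}N[w_u].
\label{eq:Pi}
\end{equation}

\subsection{Averaging over the additive noise}

The density of $\ln|\chi|$ is $g(y)=\sqrt{2/\pi}\,\exp(y-e^{2y}/2)$. By eqn.~(\ref{eq:Y}),
\[
2xP(x)=\av{g(u-\tfrac12\ln Y)}=-\int g'(y)\,\Pi(u-y)\,dy .
\]
Eqn.~(\ref{eq:Pi}) gives $\Pi(u-y)/\Pi(u)\to e^{qy}$. For $y\le0$ this ratio is at most one. For $y>0$ it is at most $Ce^{(q+1)y}$. This follows by iterating $\Pi(v-1)\le e^{q+1}\Pi(v)$, valid for large $v$, and using $\Pi\le1$. Dominated convergence now gives
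\[
\frac{2xP(x)}{\Pi(u)}\to-\int g'(y)e^{qy}dy=q\av{|\chi|^q}.
\]
With eqn.~(\ref{eq:Pi}) at $r=0$, this completes the proof of eqn.~(\ref{eq:main}).

\section{Decaying correlations}
\label{sec:decay}

\subsection{The amplitude}

Now assume eqn.~(\ref{eq:M}) as well. For fixed $s$, eqn.~(\ref{eq:product}) gives $\sqrt{w(t+s)w(t-s)}\simeq w(t)$ uniformly on $J$. Therefore
\begin{equation}
\int\Big(\sqrt{w(t+s)}-\sqrt{w(t-s)}\Big)^2dt
=2G-2\int\sqrt{w(t+s)w(t-s)}\,dt=o(G).
\end{equation}
Choose $t$ at random with density $w/G$, independently of $Z$. The last equation shows that $w(t+s)/w(t)\to1$ in probability for every $s$. This is why no condition on the slope of $V$ is required: the times at which $w$ is steep carry a negligible weight.

For $n\ge1$, put
\[
S_{t,n}=\int_{-n}^n\min\{1,w(t+s)/w(t)\}^{1/p}Z_s\,ds\ \le\ S_t .
\]
As $u\to\infty$, this tends in probability to $S^{(n)}=\int_{-n}^nZ_s\,ds$.

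If $p\ge1$, eqn.~(\ref{eq:rep}) and Fatou's lemma give $\liminf N[w]/G\ge\av{(S^{(n)})^{p-1}}$. The right side tends to $A$ as $n\to\infty$, and eqn.~(\ref{eq:jensen}) supplies the opposite bound.

If $p<1$, the times outside $J$ contribute at most $N[w\one_{J^c}]=o(G)$ to eqn.~(\ref{eq:rep}). On $J$, eqn.~(\ref{eq:side}) gives
\[
S_t^{p-1}\le S_{t,n}^{p-1}\le C\big(\min\nolimits_{[-1,1]}Z\big)^{p-1}.
\]
Dominated convergence gives $\limsup N[w]/G\le\av{(S^{(n)})^{p-1}}$. This again tends to $A$, and eqn.~(\ref{eq:jensen}) again supplies the opposite bound.

In both cases $N[w]\simeq AG$, which proves eqn.~(\ref{eq:green}). A moment of an integrated profile plays the same role in the tail of Gaussian multiplicative chaos~\cite{rhodes}.

When $q=2n$ is an even integer, the Gaussian average in $A$ can be done. With $t_1=0$,
\begin{equation}
A=\int\exp\Big[-2\sum_{1\le i<j\le n}V(t_i-t_j)\Big]dt_2\cdots dt_n .
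\end{equation}
In particular $A=1$ for $q=2$, whatever the color of the noise.

For what follows, introduce the moment of order $q$ without additive noise,
\begin{equation}
E(t)=\av{e^{qX_t}}=e^{q^2R(t)/2}.
\end{equation}
If $\phi_v$ is the centered Gaussian density of variance $v$, completing the square gives
\begin{equation}
w_u(t)=e^{-qu}E(t)\,\phi_{V(t)}\big(u-t-qR(t)\big).
\label{eq:wE}
\end{equation}

This identity also shows that eqn.~(\ref{eq:green}) can fail without eqn.~(\ref{eq:M}). Take $V(t)=|t|/2+1-\cos t$, so that $q=4$ and
\[
N[w]=\iint\sqrt{w(t)w(t+s)}\,e^{-2V(s)}\,dt\,ds .
\]
Here $w$ is the periodic function $E$ times an envelope of width $\sqrt u$. So $N[w]/G$ tends to the integral of $e^{-2V(s)}$ times the ratio of the period averages of $\sqrt{E(t)E(t+s)}$ and $E(t)$. By the Schwarz inequality this is strictly less than $A$.

\subsection{Condition for a pure power law}

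Under eqns.~(\ref{eq:H}) and (\ref{eq:M}), and for $0\le\lambda<\infty$, we show that
\begin{equation}
x^{1+q}P(x)\to AB\,D^{q/2}\lambda
\label{eq:pure}
\end{equation}
\emph{if and only if}
\begin{equation}
\frac1{h\sqrt t}\int_t^{t+h\sqrt t}E(s)\,ds\to\lambda
\quad\text{as }t\to\infty,\text{ for every }h>0 .
\label{eq:window}
\end{equation}
A pure power law is the case $\lambda>0$. By eqn.~(\ref{eq:green}), eqn.~(\ref{eq:pure}) is equivalent to $e^{qu}G(u)\to\lambda$.

Either condition implies $E(t)\le C\sqrt t$ for large $t$. If $e^{qu}G(u)$ is bounded, put $u=t+qR(t)$ in eqn.~(\ref{eq:wE}) and use $w(t)\le CG$ from eqn.~(\ref{eq:sum}). If eqn.~(\ref{eq:window}) holds, note that $E(t+s)E(t-s)\ge cE(t)^2$ for $|s|\le1$, so that $E(t)\le C\int_{t-1}^{t+1}E$.

Under either condition, then, $R(t)\le C\ln t$, and we claim that
\begin{equation}
e^{qu}G(u)=[1+o(1)]\int_0^\infty E(t)\,\phi_{\sigma_0u}(t-u)\,dt+o(1).
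\label{eq:smooth}
\end{equation}
The times outside $[u/2,2u]$ contribute $o(1)$ to both sides, by eqn.~(\ref{eq:far}) and the bound on $E$. So do the times with $R(t)<-u^{1/8}$, since there $E\le e^{-cu^{1/8}}$. At the remaining times $|R|\le u^{1/8}$. If $|t-u|>u^{3/5}$, the Gaussian factors in eqns.~(\ref{eq:wE}) and (\ref{eq:smooth}) are both at most $e^{-cu^{1/5}}$. Otherwise their ratio is $1+O(u^{-1/5})$. This proves the claim.

It remains to compare Gaussian averages with flat ones. This is a Tauberian argument of a familiar kind~\cite{bingham}. Let $\mu_u(dy)=E(u+y\sqrt u)\,dy$, with $E=0$ at negative times. The integral in eqn.~(\ref{eq:smooth}) is $\int\phi_{\sigma_0}d\mu_u$. Eqn.~(\ref{eq:window}) is equivalent to the convergence of $\mu_u$ to $\lambda\,dy$ on bounded intervals.

Under either condition, $\mu_u([y,y+1])\le C(1+|y|)$. For $|y|\le\sqrt u/4$ this follows from the boundedness of the flat or Gaussian averages. For larger $|y|$ it follows from the bound on $E$. So eqn.~(\ref{eq:window}) implies $\int\phi_{\sigma_0}d\mu_u\to\lambda$, which gives eqn.~(\ref{eq:pure}).

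Conversely, suppose $e^{qu}G(u)\to\lambda$, and let $\mu$ be a vague limit point of the $\mu_u$. Applying eqn.~(\ref{eq:smooth}) at $u+a\sqrt u$ gives $\int\phi_{\sigma_0}(y-a)\,\mu(dy)=\lambda$ for every real $a$. The measure $\mu$ is tempered, and the Fourier transform of a Gaussian has no zeros. Hence $\mu=\lambda\,dy$, and eqn.~(\ref{eq:window}) follows.

In common cases the condition is easy to apply. For integrable $\sigma$,
\[
R(t)=-2\int_0^\infty\min(t,s)\,\sigma(s)\,ds .
\]
If $\int_0^\infty t|\sigma|\,dt<\infty$, then $R$ converges and
\begin{equation}
P(x)\simeq AB\,D^{q/2}\exp\Big[-q^2\int_0^\infty t\,\sigma(t)\,dt\Big]\,x^{-1-q}.
\end{equation}
For exponential correlations with correlation time $\tau$, the exponential factor is $e^{-q\tau}$.

If $\sigma$ is eventually of one sign and $\int_0^\infty t|\sigma|\,dt$ diverges, then $R\to\pm\infty$. Thus for integrable correlations that are eventually of one sign, \emph{the tail is a pure power law exactly when $\int_0^\infty t|\sigma|\,dt$ is finite.}

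\subsection{Slowly decaying correlations}

Suppose that $\sigma$ is continuous for large $t$ and that $t\sigma(t)\to0$. Then $V(2t)-V(t)=tV'(t)+o(t)$, so $V'\to\sigma_0$. The function $\Psi(t)=(u+t)^2/2V(t)$ has
\[
\Psi'=\kappa-\tfrac12\kappa^2V',\qquad
\Psi''=(1-\kappa V')^2/V-\kappa^2\sigma .
\]
On $|t-u|\le\epsilon u$ this gives $\sigma_0u\,\Psi''=1+O(\epsilon)+o(1)$. By eqn.~(\ref{eq:far}), the minimum of $\Psi$ is attained at $t=u+o(u)$.

Apply Laplace's method on this interval and then let $\epsilon\to0$. The width $\sqrt{2\pi\sigma_0u}$ cancels the prefactor in eqn.~(\ref{eq:G}), leaving
\begin{equation}
P(x)\simeq\frac{AB}{x}\,e^{-I(u)},\qquad I(u)=\min_{t>0}\frac{(u+t)^2}{2V(t)} .
\label{eq:laplace}
\end{equation}
The same minimum governs the all-time maximum of $X$ in Dieker's work~\cite{dieker}. Since $\Psi(u)-I(u)=O(u\Psi'(u)^2)$,
\begin{equation}
I(u)=qu-\tfrac12q^2R(u)+O\big(R(u)^2/u+uR'(u)^2\big).
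\label{eq:I}
\end{equation}

As an example take
\begin{equation}
\sigma(t)=\frac{\nu-1}{q\,(1+|t|)^{\nu}},\qquad 1<\nu\le2 .
\label{eq:example}
\end{equation}
This is a correlation function by P\'olya's criterion, and its area is $2/q$ for every $\nu$. Here $R'(t)=-(2/q)(1+t)^{1-\nu}$. For $\nu=2$, eqns.~(\ref{eq:laplace}) and (\ref{eq:I}) give
\begin{equation}
P(x)\simeq AB\,D^{q/2}\,x^{-1-q}(\ln x)^{-q}.
\end{equation}
For $3/2<\nu<2$ they give
\begin{equation}
P(x)\simeq AB\,D^{q/2}\,x^{-1-q}\exp\Big[-q\,\frac{(\ln x)^{2-\nu}-1}{2-\nu}\Big].
\end{equation}
For $\nu\le3/2$ the exponent has further terms of order $(\ln x)^{3-2\nu}$, and eqn.~(\ref{eq:laplace}) contains all of them.

These corrections decide whether the moment of order $q$ exists. By eqn.~(\ref{eq:main}), $\av{|x|^q}$ is finite exactly when $\int_1^\infty e^{qu}G(u)\,du$ is. Insert eqn.~(\ref{eq:wE}) and integrate over $u$ first. The integral of the Gaussian factor is at most one and tends to one as $t\to\infty$. So, under eqn.~(\ref{eq:H}) alone,
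\begin{equation}
\av{|x|^q}<\infty\quad\Longleftrightarrow\quad\int_0^\infty e^{q^2R(t)/2}\,dt<\infty .
\end{equation}
For white noise this moment diverges. For eqn.~(\ref{eq:example}) it is finite whenever $\nu<2$, and for $\nu=2$ it is finite exactly when $q>1$.

\section{Conclusions}

The tail of the steady state PDF of eqn.~(\ref{eq:model}) has been found for every Gaussian multiplicative noise with finite, nonzero power at zero frequency. It is given by eqn.~(\ref{eq:main}), and it always lies within constant factors of $G(u)/x$, where $G$ is the Green function of the problem without additive noise. When the noise decorrelates, the ratio tends to the constant $AB$.

The exponent depends only on the power at zero frequency, as was argued in ref.~\cite{deutsch}. The rest of the tail depends on the correlations through $A$ and through the remainder $R(t)$. For decorrelating noise, a pure power law occurs exactly when the moment $\av{e^{qX_t}}$, averaged over windows of length $\sqrt t$, has a positive finite limit.

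Non-Gaussian noise, and noise with zero or infinite power at zero frequency, have not been treated here.

\end{document}
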